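\documentclass[envcountsame]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\net}{\mathcal{N}}
\newcommand{\sys}{\mathcal{S}}
\newcommand{\basis}{\mathcal{B}}
\newcommand{\nbs}{\mathcal{V}}
\newcommand{\VC}{\mathit{VC}}
\newcommand{\pre}[1]{{}^{\bullet}#1}
\newcommand{\post}[1]{#1^{\bullet}}
\newcommand{\Fpt}{\textsc{Fpt}}
\newcommand{\Np}{\textsc{Np}}
\newcommand{\CoNp}{\textsc{Co-Np}}
\newcommand{\Ptime}{\textsc{P}}
\newcommand{\Pspace}{\textsc{Pspace}}

\begin{document}
\title{Model checking $1$-safe Petri nets\\of small treedepth or vertex cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Praveen and Lodaya proved that model checking Monadic Second Order (MSO) formulas on $1$-safe Petri nets is fixed parameter tractable in the formula size and the vertex cover number of the flow graph. We show that for infinite runs, and hence for deadlock-free nets, vertex cover number can be replaced by treedepth. The algorithm takes linear time, with a computable dependence on the parameters. We also find the limits of this result. If runs ending in a deadlock are included, the problem is \CoNp-hard at treedepth $7$. Unless $\Ptime=\Np$, the dependence on treedepth is not bounded by any function that is provably total in Peano arithmetic. For the original problem, with deadlocks and vertex cover number $k$, we lower the dependence on $k$ to $2^{2^{O(k)}}$. This is optimal under the Exponential Time Hypothesis.
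\end{abstract}

\section{Introduction}
A $1$-safe Petri net can have exponentially many reachable markings, and both reachability and Linear Temporal Logic (LTL) model checking are \Pspace-complete for these nets \cite{CEP95,Esp98}. Praveen and Lodaya \cite{PL11} looked for structural restrictions that make analysis tractable. They measured structure on the \emph{flow graph}, which joins two places when some transition touches both. With pathwidth as parameter they found the problems W[1]-hard. Their main theorem says that MSO model checking is fixed parameter tractable in the vertex cover number and the formula size, and they asked for other parameters with this property. Between vertex cover number and pathwidth lies \emph{treedepth}. We determine what happens there, and we also determine the cost of vertex cover.

\paragraph{Parameterized complexity.}
A problem with parameter $k$ is \emph{fixed parameter tractable} (\Fpt) if a single algorithm solves it in time $f(k)n^{O(1)}$, where $f$ is computable \cite{DF99}. The demand for a single algorithm and a computable $f$ matters in this paper. A well-quasi-order often supplies a fast algorithm for each $k$ with no means of finding it; such a result is called \emph{non-uniform}. One of our lower bounds assumes the Exponential Time Hypothesis (ETH). It implies that 3-SAT with $n$ variables and $m$ clauses cannot be solved in time $2^{o(n+m)}$ \cite{IPZ01}.

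\paragraph{Results.}
A formula may be required to hold on all \emph{infinite} runs or, as in \cite{PL11}, on all \emph{maximal} runs, which include the finite runs ending in a deadlock. The two questions coincide for deadlock-free nets. Our main result is the following.
\begin{itemize}
\item On nets $\net$ of treedepth $d$, model checking an MSO formula $\phi$ on infinite runs takes time $f(d,|\phi|)\cdot|\net|$, with $f$ computable. The same holds for checking all finite runs, and so for safety properties (Theorem~\ref{thm:td}).
\end{itemize}
Three lower bounds, each for a fixed formula, mark its limits.
\begin{itemize}
\item It fails for maximal runs. That problem is \CoNp-hard at treedepth $7$, and reachability is \Np-hard there (Theorem~\ref{thm:deadlock}).
\item Unless $\Ptime=\Np$, the function $f$ cannot be primitive recursive, Ackermannian, or bounded by any provably total function of Peano arithmetic (Theorem~\ref{thm:growth}).
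\item For nets made of small components, connected according to a subgraph-closed class of graphs, the problem is \Fpt{} if the class has bounded treedepth and \Pspace-hard otherwise (Corollary~\ref{cor:dichotomy}).
\end{itemize}
For maximal runs we return to the vertex cover number $k$. The bound in \cite{PL11} on the number of variables of its integer programs is triply exponential in $k$, and the running time is exponential in that number.
\begin{itemize}
\item MSO model checking on maximal runs needs only the dependence $2^{2^{O(k)}}$ on $k$. For LTL the running time is $2^{2^{O(k)}|\phi|}\,|\net|^{O(1)}$ (Theorem~\ref{thm:vc}). Under ETH, the dependence $2^{2^{o(k)}}$ is impossible (Theorem~\ref{thm:eth}).
\end{itemize}

\paragraph{Perspective.}
A small vertex cover allows only single places outside a small core. A controller with $n$ two-state clients already has vertex cover number at least $n$. Small treedepth allows any number of clients, each with any number of clients of its own, down to a bounded depth.

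Such a net is a labelled tree that is rewritten along paths from the root. Adding a subtree never destroys a run, and trees of bounded height are well-quasi-ordered. So the trees with a bad infinite run have finitely many minimal elements, which gives a non-uniform algorithm. The difficulty is to compute those elements. For safety properties the backward search of well-structured systems does this \cite{ACJT96,FS01}. For liveness there is no such general method: repeated reachability is undecidable for lossy channel systems \cite{AJ96}. We use the fact that our trees never change shape, so that an infinite run contains a cycle restoring every node. The main step, Lemma~\ref{lem:short}, replaces such a cycle by one of computably bounded length.

\paragraph{Related work.}
The well-quasi-ordering of graphs of bounded treedepth is due to Ding \cite{Ding92}. Depian \emph{et al.}\ \cite{DGGGW26} recently turned the non-uniform algorithms it gives for Strict NP into a uniform one. Wrochna \cite{Wro18} showed that recolouring problems are tractable for bounded treedepth and \Pspace-complete for bounded bandwidth; Corollary~\ref{cor:dichotomy} has the same shape.

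Our trees are rewritten as in the nested counter systems of Decker and Thoma \cite{DT16}, but without creation or deletion of nodes. The hardness of coverability in those systems, whose proof was corrected by Balasubramanian and Schmidt \cite{BS26}, is the source of Theorem~\ref{thm:growth}. Delpy, Muscholl and Sutre \cite{DMS26} used the same systems to classify safety checking over trees of bounded depth. Lower bounds on the parameter dependence of model checking under $\Ptime\neq\Np$ go back to Frick and Grohe \cite{FG04}.

German and Sistla \cite{GS92} decided liveness for a controller with many identical clients. Describing cycles by linear equations, and realizing a solution with many staggered clients, are ideas from that setting; we make them work at all levels of a tree at once. Cycles are also handled by linear algebra in work on mutual reachability \cite{Ler13,KL24}. Computing a basis by repeatedly testing its complement follows Valk and Jantzen \cite{VJ85}. Our vertex cover algorithm keeps the neighbourhoods of \cite{PL11} and its use of integer programming, but dispenses with its interfaces.

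\section{Preliminaries}

\subsection{Petri nets}
A Petri net $\net$ has a finite set $P$ of places, a finite set of transitions and an initial marking $M_0$. A transition $t$ has input places $\pre{t}$ and output places $\post{t}$, and it \emph{touches} the places in their union. We write it as $\pre{t}\to\post{t}$. It is enabled when each input place has a token. Firing it removes a token from each input place and adds one to each output place. The size $|\net|$ counts places, transitions and arcs.

The net is \textbf{$1$-safe} if no reachable marking has two tokens on a place. As in \cite{PL11}, this is a promise about the input, and we regard markings as sets of places. A \emph{run} is the sequence of markings along a finite or infinite firing sequence from $M_0$. A \emph{deadlock} is a marking that enables nothing. A run is \emph{maximal} if it is infinite or ends in a deadlock.

The \textbf{flow graph} has vertex set $P$. Two distinct places are adjacent if some transition touches both. A place has a self loop if it is both an input and an output of some transition.

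\subsection{Logics}
MSO formulas are interpreted on runs, where $p(x)$ says that place $p$ is marked at position $x$. Let $P_\phi$ be the set of places occurring in $\phi$. From $\phi$ one can compute a finite automaton $A_{\neg\phi}$ and a B\"uchi automaton $B_{\neg\phi}$ over the alphabet $2^{P_\phi}$ which accept the finite and the infinite words violating $\phi$ \cite{Buc62}. We give each a single initial state. For LTL they have $2^{O(|\phi|)}$ states \cite{Var96}.

\begin{definition}[Model checking]
Given a $1$-safe net and a formula $\phi$, model checking on infinite runs asks whether every infinite run satisfies $\phi$. Model checking on maximal runs and on finite runs are defined in the same way.
\end{definition}

We write $\phi_g$ for $\forall x\,\neg g(x)$. If the net has a transition $g\to g$, then in all three senses it violates $\phi_g$ exactly when $g$ can be marked.

\subsection{Parameters}
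\begin{definition}[Vertex cover, treedepth]
A vertex cover of a graph is a set of vertices meeting every edge, self loops included. An elimination forest is a rooted forest on the vertices in which any two distinct adjacent vertices are ancestor and descendant. The \textbf{treedepth} is the least number of levels of an elimination forest.
\end{definition}

The parameters of a net are those of its flow graph. Treedepth is at most the vertex cover number plus one, and it exceeds pathwidth. Every depth-first search forest is an elimination forest, and a graph of treedepth $d$ has no path on $2^d$ vertices \cite{NO12}. Hence depth-first search finds an elimination forest with fewer than $2^d$ levels, and graphs of large treedepth contain long paths.

\subsection{Trees}
Our trees are rooted and unordered, with labelled nodes and the root at depth $0$. A tree $S$ \emph{embeds} in $T$, written $S\preceq T$, if $S$ is isomorphic to a tree obtained from $T$ by deleting subtrees. Fix a finite set of labels and a bound on the height. Higman's lemma \cite{Hig52}, applied once per level, shows that every infinite sequence $T_1,T_2,\dots$ of finite trees has $i<j$ with $T_i\preceq T_j$.

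\section{Lower bounds for $1$-safe Petri nets}

\subsection{$1$-safe Petri nets, treedepth and deadlocks}
An instance of \emph{exact bin packing} has items of sizes $s_1,\dots,s_n\ge1$ and $m$ bins of capacity $B$, all in unary, with $S=\sum_i s_i=mB$. The question is whether the items fit into the bins. This is \Np-hard, since it contains 3-Partition \cite{GJ79}. The \emph{packing net} of an instance has these places.
\begin{enumerate}
\item Control places $c_0,c_1,c_2,c_3$.
\item For each item $i$, places $a_i$, $a_i'$ and $x_{i,1},\dots,x_{i,s_i}$.
\item For each bin $j$, places $b_j$, $b_j'$ and $y_{j,1},\dots,y_{j,B}$.
\end{enumerate}
Initially $c_0$ and all $a_i$, $b_j$, $x_{i,r}$, $y_{j,r}$ are marked. The transitions are
\[
\begin{array}{r@{\quad}l@{\qquad}r@{\quad}l}
\text{open bin:} & c_0\,b_j\to c_1\,b_j' & \text{close bin:} & c_1\,b_j'\to c_0\\
\text{open item:} & c_1\,a_i\to c_2\,a_i' & \text{close item:} & c_2\,a_i'\to c_1\\
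\text{take:} & c_2\,a_i'\,x_{i,r}\to c_3\,a_i' & \text{put:} & c_3\,b_j'\,y_{j,r}\to c_2\,b_j'.
\end{array}
\]

\begin{lemma}\label{lem:packing}
The packing net is $1$-safe, and deleting its control places leaves a forest of stars. Some firing sequence contains $S$ put transitions iff the items fit. In that case the marking $\{c_0\}$ is reachable.
\end{lemma}
\begin{proof}
There is always exactly one control token, and each item and each bin is opened at most once. This gives $1$-safety. The stars have centres $a_i'$ and $b_j'$.

At most one bin and one item are open at a time, and an item is closed before its bin is. Takes and puts alternate, with no opening or closing between a take and its put. If there are $S$ puts, every item $i$ has had all its $s_i$ tokens taken and matched with tokens of a single bin. A bin has only $B$ tokens, so this is a packing. Conversely, following a packing bin by bin fires $S$ puts and ends in $\{c_0\}$.\qed
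\end{proof}

\begin{theorem}\label{thm:deadlock}
On $1$-safe nets of treedepth at most $7$, reachability is \Np-hard, and model checking a fixed formula on maximal runs is \CoNp-hard.
\end{theorem}
\begin{proof}
Reaching $\{c_0\}$ requires all $S$ puts, so Lemma~\ref{lem:packing} gives the first claim. For the second, add a place $g$ and transitions $c_0\to g$ and $g\,x_{i,r}\to\emptyset$. Five places above a forest of stars give treedepth at most $7$. A run can end in a deadlock containing $g$ iff it can return to $c_0$ with all $x_{i,r}$ empty, that is, iff the items fit. So they fit iff some maximal run violates the formula saying that there is no last position at which $g$ is marked.\qed
\end{proof}

\subsection{$1$-safe Petri nets, treedepth and fast-growing functions}
Let $(F_\alpha)_{\alpha\le\varepsilon_0}$ be the fast-growing hierarchy, in which $F_\omega$ grows like the Ackermann function. Call a function \textbf{tame} if it is computable in time $F_\alpha$ for some $\alpha<\varepsilon_0$. The tame functions are closed under composition and include each $F_\alpha$ with $\alpha<\varepsilon_0$. Each of them is eventually dominated by $F_{\varepsilon_0}$. They are exactly the computable functions that are provably total in Peano arithmetic \cite{FW98,Sch16}.

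The deadlock in Theorem~\ref{thm:deadlock} served only to check that $S$ puts had occurred. We now make this check with a net that is forced to run for a long time, and whose treedepth is extremely small.

A \emph{nested counter system} \cite{DT16} has a finite label set $Q$, a height $h$, and rules $(a_0\cdots a_i,\,b_0\cdots b_j)$ with $i,j\le h$. A rule applies to a path $v_0,\dots,v_i$ from the root of a tree, labelled $a_0,\dots,a_i$. It relabels $v_r$ by $b_r$ for $r\le\min(i,j)$. If $j>i$, it attaches below $v_i$ a new path labelled $b_{i+1},\dots,b_j$. If $j<i$, it deletes the subtree at $v_{j+1}$. \emph{Coverability} asks whether a given finite tree $C$ can reach a tree in which a given $C'$ embeds.

Coverability is $\mathbf{F}_{\varepsilon_0}$-hard \cite{DT16,BS26}. In particular \cite{Sch16}, there is a tame many-one reduction $\rho$ to coverability from the question whether a Turing machine $M$ halts on the empty input within $F_{\varepsilon_0}(|M|)$ steps. We may assume that $C'$ is a single node, so that the target is a root label. To arrange this, add rules that mark an image of $C'$ with fresh labels, one node at a time and parents first, while the root label counts the marked nodes.

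\begin{lemma}\label{lem:long}
There is a nondecreasing tame function $\eta$ with the following property. For every tame $\gamma$ and all large $m$, some $1$-safe net of treedepth at most $\eta(m)$ has a place that can be marked, but not within $\gamma(m)$ steps.
\end{lemma}
\begin{proof}
Fix $\gamma$. The self-reproducing construction of the recursion theorem, with padding, gives for each large $m$ a machine $M_m$ with $m\le|M_m|\le2m$ that behaves as follows. It computes $I_m=\rho(M_m)$, examines all runs of $I_m$ with at most $\gamma(m)$ steps, and halts iff none of them reaches the target. When it halts, it does so in time bounded by a tame function of $m$, hence within $F_{\varepsilon_0}(|M_m|)$ steps for large $m$. If $I_m$ had such a short run to the target, then $M_m$ would not halt, although $I_m$ is a positive instance. So there is no short run, $M_m$ halts, and $I_m$ is positive.

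Let $I_m$ have labels $Q$, height $h$, initial tree $C$ and a run of length $\lambda$ to the target. Working from the root down, give every old or new node of depth less than $h$ another $\lambda$ children, labelled with a fresh symbol $*$. Create a place $(v,q)$ for each node $v$ and each $q\in Q\cup\{*\}$, marked initially if $v$ has label $q$. For each rule $(a_0\cdots a_i,b_0\cdots b_j)$ and each path $v_0,\dots,v_{\max(i,j)}$ from the root, create a transition. Its inputs are $(v_r,a_r)$ for $r\le i$ and $(v_r,*)$ for $i<r\le j$. Its outputs are $(v_r,b_r)$ for $r\le j$.

Each node carries at most one token, so the net is $1$-safe. A marking represents the tree of those nodes which, together with all their ancestors, carry a label from $Q$. All descendants of a node labelled $*$ are labelled $*$, and a node that loses its token never gets one again. So every firing is a step of $I_m$. Conversely, there are enough spare nodes to copy the run of length $\lambda$. Thus the place for the target label at the root can be marked, but not within $\gamma(m)$ steps.

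Replacing each node by a chain of its places shows that the treedepth is at most $(h+1)(|Q|+1)$. Since $|M_m|\le2m$, this is bounded by a tame function $\eta(m)$ that depends on $\rho$ but not on $\gamma$.\qed
\end{proof}

\begin{definition}
A \textbf{gauge} is a $1$-safe net with a \emph{goal} place that can be marked, and a set of transitions called \emph{ticks}. Its \emph{length} is the least number of ticks in a firing sequence that marks the goal.
\end{definition}

\begin{lemma}\label{lem:amplify}
From a gauge $Y$ of length $\ell\ge1$ one can construct, in time polynomial in $|Y|+2^\ell$, a gauge of length $2^\ell$ whose treedepth exceeds that of $Y$ by at most an absolute constant.
\end{lemma}
\begin{proof}
Add registers $0,\dots,\ell$. Each has status places \emph{new}, \emph{source} and \emph{target}, and $2^\ell$ cells. A cell consists of places \emph{empty} and \emph{full}. Initially register $0$ is the source and has full cells, while the others are new and have empty cells. One token, moving on a constant number of control places, executes rounds of the following form.
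\begin{enumerate}
\item Make a new register the target.
\item Any number of times: take the tokens from two full cells of the source, one after the other, and then make an empty cell of the target full.
\item Remove the status token of the source.
\item Make the target the source.
\item Fire one tick of $Y$.
\end{enumerate}
Each elementary action has one transition for each choice of register and cell, or of tick. This transition also moves the control token. A transition acting on a cell has the required status place as input and output. The other transitions of $Y$ are unchanged. Between rounds the control may stop. It then takes the token from the goal of $Y$ and, in a second transition, takes the token from a full cell of the source and marks the new goal. The new ticks are the transitions of item 2 that take a token from register $0$.

The net is $1$-safe. Deleting the control places leaves $Y$ and the registers, which have treedepth at most $5$. Marking the new goal needs at least $\ell$ rounds. After $r\ge1$ rounds and $n$ new ticks, the source has at most $n/2^r$ full cells. So $2^\ell$ new ticks are necessary. They suffice, by following an optimal run of $Y$ and halving exactly in each round.\qed
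\end{proof}

\begin{theorem}\label{thm:growth}
Suppose that $\phi_g$ can be model checked on the infinite runs of $1$-safe nets of treedepth $d$ in time $f(d)\,|\net|^{O(1)}$, where $f$ is bounded by a tame function. Then $\Ptime=\Np$.
\end{theorem}
\begin{proof}
We may assume that $f$ is tame and nondecreasing, with $f(d)\ge d$. Take an instance of exact bin packing whose total size $S$ is large, and put $\ell=\lceil\log_2\log_2S\rceil$. Let $c$ be an absolute constant, fixed below.

\emph{A small gauge.} Apply Lemma~\ref{lem:long} to $\gamma(m)=f(\eta(m+1)+c)$, and let $m$ be least with $\gamma(m)\ge\ell$. Then $m$ is large and $f(\eta(m)+c)=\gamma(m-1)<\ell$. In the net given by the lemma, take a shortest run marking the special place. Start the net $\ell$ steps before the end of this run, and keep only the transitions used in those steps and the places they touch. With all transitions as ticks, this is a gauge of length $\ell$ and treedepth at most $\eta(m)$. It has at most $\ell$ transitions. Each touches at most $\eta(m)<\ell$ places, so there are at most $\ell^2$ places.

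We can search through all nets of this size in time $2^{\ell^{O(1)}}$, which is polynomial in $S$. So we can find a gauge of length $\ell$ whose treedepth $\delta$ satisfies $f(\delta+c)<\ell$. Two applications of Lemma~\ref{lem:amplify} turn it into a gauge $Y$ of length $S'=2^{2^\ell}$, where $S\le S'\le S^2$.

\emph{The reduction.} Put $Y$ beside the packing net, and add a control place $c_4$. Let every put transition output $c_4$ in place of $c_2$. Let every tick of $Y$ also consume $c_4$ and produce $c_2$. Add $S'-S$ marked places $z$, each with a transition $c_2\,z\to c_4$. Call the goal $g$, and add the transition $g\to g$.

The resulting net is $1$-safe. To mark $g$ one must fire $S'$ ticks, and hence $S$ puts, so the items fit by Lemma~\ref{lem:packing}. Conversely, a packing together with the places $z$ brings the control token to $c_4$ exactly $S'$ times, which pays for an optimal run of $Y$.

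Deleting $c_0,\dots,c_4$ leaves $Y$ and a forest of stars. So the treedepth is at most $\delta+c$ for a suitable absolute constant $c$. As $f(\delta+c)<\ell$, the assumed algorithm decides the instance in polynomial time.\qed
\end{proof}

\subsection{$1$-safe Petri nets, paths and vertex cover}
The next statement is the classical simulation of linear bounded automata \cite{JLL77}.

\begin{proposition}\label{prop:path}
There is a constant $c$ such that model checking $\phi_g$ on infinite runs is \Pspace-hard for $1$-safe nets of the following kind: the places form a row of blocks of size at most $c$, and each transition touches one block or two consecutive blocks.
\end{proposition}
\begin{proof}
Fix a linear bounded automaton that accepts a \Pspace-complete language, with its head on the first cell when it accepts. Block $i$ has a place $(i,a)$ for each tape symbol and a place $(i,q)$ for each state. Instructions become transitions $(i,q)\,(i,a)\to(i,a')\,(i\pm1,q')$. Take $g=(1,q_{\mathrm{accept}})$ and add $g\to g$.\qed
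\end{proof}

\begin{theorem}\label{thm:eth}
Under ETH, $\phi_g$ cannot be model checked in time $2^{o(2^k/\sqrt{k})}\,|\net|^{O(1)}$ on $1$-safe nets of vertex cover number $k$, on either infinite or maximal runs.
\end{theorem}
\begin{proof}
Take a 3-CNF formula with $n$ variables and $m$ clauses, and create an empty place for each literal. A finite control first goes through the variables and marks one literal of each. It then goes through the clauses. At clause $j$ it consumes a literal $\lambda$ of that clause and enters a state $(j,\lambda)$. From there it produces $\lambda$ again and moves to the next clause. After the last clause it marks $g$, which has the transition $g\to g$.

There are at most $n+4m$ control states. Encode them by distinct $\lfloor k'/2\rfloor$-element subsets of $k'$ places, with $k'\ge2$ as small as possible. Then $2^{k'}/\sqrt{k'}=O(n+m)$. A move of the control consumes the code of the old state and produces the code of the new one. No code contains another, so only moves of the current state are enabled. The net is $1$-safe, and $g$ can be marked iff the formula is satisfiable. The $k'$ places and $g$ form a vertex cover. The stated running time would therefore solve 3-SAT in time $2^{o(n+m)}$.\qed
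\end{proof}

\section{Treedepth and model checking $1$-safe Petri nets}

\subsection{Tree systems}
\begin{definition}
A \textbf{tree system} $\sys$ has a finite label set, a height $h$, and a set of rules $(a_0\cdots a_j,\,b_0\cdots b_j)$ with $j\le h$, some of which are \emph{accepting}. It acts on finite or countable trees of height at most $h$. A \emph{step} with such a rule chooses a path from the root labelled $a_0,\dots,a_j$ and relabels it $b_0,\dots,b_j$. The step \emph{touches} the nodes of this path.

A tree is \emph{live} if some infinite sequence of steps from it uses accepting rules infinitely often. A \emph{cycle} on a tree is a nonempty finite sequence of steps after which every node has its original label. It is \emph{accepting} if it uses an accepting rule.
\end{definition}

A cycle must restore each node individually; reaching an isomorphic tree is not enough. A sequence of steps remains possible if we attach new subtrees, or delete the nodes it does not touch. In particular, if $S\preceq T$ and $S$ is live, then so is $T$.

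For a set $\basis$ of finite trees, let $D(\basis)$ be the set of trees in which no member of $\basis$ embeds. This set is closed under deleting subtrees.

\begin{lemma}[Short cycles]\label{lem:short}
There is a computable function $b(\sys,s)$ with the following property. Let every tree in $\basis$ have at most $s$ nodes, where $s\ge1$, and suppose that $D=D(\basis)$ is closed under steps. If some tree in $D$ has an accepting cycle, then so does some tree in $D$ with at most $b(\sys,s)$ nodes.
\end{lemma}

The next subsection proves this lemma. In it, \emph{bounded} means bounded by a computable function of $\sys$ and $s$.

\subsection{Shortening a cycle}
We summarize the behaviour of each subtree during the cycle by a bounded graph and some linear equations. The equations express that every node of the subtree can be restored.

A subtree whose root is at depth $i$ sees a rule $(a_0\cdots a_j,b_0\cdots b_j)$ with $j\ge i$ as the rewriting of $a_i\cdots a_j$ into $b_i\cdots b_j$ along a path from its own root. Call this an \emph{$i$-step} with that rule, and define \emph{$i$-cycles} accordingly. The \emph{word} of an $i$-cycle is its sequence of rules. Put
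\[
r_i(\ell)=(2\cdot\ell!)^{h-i}.
\]

\begin{definition}
A \textbf{profile} at depth $i$ consists of
\begin{itemize}
\item a finite strongly connected directed multigraph with at least one edge, whose vertices are called \emph{positions} and whose edges are labelled by rules;
\item a tree $\mu(\alpha)$ for each position $\alpha$;
\item a set of homogeneous linear equations, with one variable per edge and coefficients in $\{-1,0,1\}$.
\end{itemize}
A \emph{tour} is a closed walk that uses every edge and whose edge counts satisfy the equations. The profile is \textbf{sound} if the following holds for all $\ell$: whenever a tour of length at most $\ell$ starts at $\alpha$ and has the sequence of rules $w$, the tree $\mu(\alpha)$ has an $i$-cycle with word $w^{r_i(\ell)}$.
\end{definition}

A tour visits every position, and every rotation of a tour is a tour.

Fix an accepting cycle $W$ on a tree in $D$, and delete the nodes it does not touch. The remaining nodes, finitely many, are the \emph{original} nodes. Count time modulo the length of $W$, with step $t$ leading from time $t$ to time $t+1$.

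We process the original nodes, children before parents. Processing a node $u$ may attach new subtrees to $u$, which $W$ leaves untouched. Write $T_t$ for the tree at time $t$, as enlarged so far. We keep every $T_t$ in $D$. For a node $u$ at depth $i$ we construct a sound profile $\Pi_u$ at depth $i$, and a position $\alpha_u(t)$ for each time $t$, with these properties.
\begin{enumerate}
\item[(a)] The subtree of $T_t$ at $u$ is isomorphic to $\mu(\alpha_u(t))$.
\item[(b)] If step $t$ does not touch $u$, then $\alpha_u(t+1)=\alpha_u(t)$. Otherwise the step is assigned an edge from $\alpha_u(t)$ to $\alpha_u(t+1)$, labelled by its rule. These edges form a tour of $\Pi_u$.
\item[(c)] $\Pi_u$ has a bounded number of positions and edges. Its trees come from a set of boundedly many isomorphism types that depends only on $\sys$, $s$ and $i$.
\end{enumerate}

Suppose this has been done for the children of $u$, if it has any. Below, ``child'' means original child. By (c), the children have boundedly many profiles up to isomorphism. Identify isomorphic profiles, and regard different profiles as disjoint.

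\paragraph{Crowded positions.}
A position $\alpha$ is \emph{crowded} if at some time at least $s$ children of $u$ are at $\alpha$. For each crowded $\alpha$ in turn, attach to $u$ countably infinitely many copies of $\mu(\alpha)$.

This keeps all $T_t$ in $D$. Indeed, take a time $t$ at which $s$ children are at $\alpha$. An embedding of a member of $\basis$ into the enlarged $T_t$ uses fewer than $s$ subtrees below $u$. By (a), the new copies that it uses can be replaced by unused ones among those $s$ children. This would give an embedding into the old $T_t$. So the enlarged $T_t$ is in $D$. Since $W$ is still a cycle and $D$ is closed under steps, the same holds at every other time.

\paragraph{Slots.}
A profile is \emph{common} if it has a crowded position, and \emph{rare} otherwise. We use the same words for children. At each time, fewer than $s$ children are at any one uncrowded position. So there is a bounded $c$ such that at most $c$ children are at uncrowded positions at any time. In particular, there are at most $c$ rare children. Give each its own \emph{slot}.

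The tour of a common child visits every crowded position of its profile. Cut it at these visits into \emph{excursions}. An excursion is a walk of at least one edge from a crowded \emph{origin} to a crowded \emph{destination}, with no crowded position in between. It occupies the cyclic interval of steps of $W$ from its first edge to its last.

Each step lies in at most $c+1$ of these intervals, because every child concerned either moves in that step or waits at an uncrowded position. Hence we can assign the excursions to $2(c+1)$ further slots so that intervals in the same slot are disjoint. To do so, give separate slots to the intervals containing step $0$, and colour the others greedily from left to right.

\paragraph{The profile of $u$.}
The \emph{view} at time $t$ records
\begin{itemize}
\item the label of $u$;
\item in the slot of each rare child, its position;
\item in each other slot, the origin and the current position of the excursion that has begun there and not yet ended. If there is none, the slot is \emph{empty}.
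\end{itemize}
Every excursion slot is empty in some view, for instance just after one of its excursions ends.

The positions of $\Pi_u$ are the views that occur, and $\alpha_u(t)$ is the view at time $t$. Each step touching $u$ gives an edge between the two corresponding views, labelled by its rule. If the step also touches a child, we \emph{mark} this edge with the slot concerned and with the edge that the child takes in its own profile. Steps with the same views, rule and mark give the same edge.

For a view $\beta$, the root of $\mu(\beta)$ has the recorded label. Below it is one copy of $\mu(\alpha)$ for each nonempty slot with current position $\alpha$, and there are countably infinitely many copies of $\mu(\alpha)$ for each crowded $\alpha$. Property (a) holds because the children at crowded positions are absorbed into these infinite families.

Let $x$ be a vector indexed by the edges of $\Pi_u$. For a rare child $v$ and an edge $e$ of $\Pi_v$, let $x^v(e)$ be the sum of $x$ over the edges marked with the slot of $v$ and with $e$. For an edge $e$ of a common profile $\Pi$, let $x^\Pi(e)$ be the sum of $x$ over all edges marked with $e$. The equations of $\Pi_u$ say that
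\begin{itemize}
\item for each rare child $v$, the vector $x^v$ satisfies the equations of $\Pi_v$;
\item for each common profile $\Pi$, the vector $x^\Pi$ satisfies the equations of $\Pi$, and at each position of $\Pi$ its inflow equals its outflow.
\end{itemize}
An edge has at most one mark, so the coefficients lie in $\{-1,0,1\}$.

For the closed walk induced by $W$, the vector $x^v$ counts the edges of the tour of $v$, and $x^\Pi$ is a sum of such counts for tours of $\Pi$. So this walk is a tour, which gives (b). Property (c) holds because the numbers of slots and of positions and edges of child profiles are bounded. Also, $\mu(\beta)$ is determined by a label and by a multiplicity, bounded or infinite, for each of boundedly many trees. Soundness remains to be shown.

\begin{lemma}\label{lem:sound}
If the profiles of the children of $u$ are sound, then $\Pi_u$ is sound.
\end{lemma}
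\begin{proof}
Take a tour of $\Pi_u$ of length at most $\ell$, starting at $\beta$, with edge counts $x$. Repeat it forever in both directions, and call the copies \emph{rounds}, indexed by $\mathbb{Z}$. We share out the marked edges among a finite number of subtrees of $\mu(\beta)$, so that each subtree repeats a tour of its own profile.

\emph{Rare children.} In each round, the marks in the slot of a rare child $v$ form a closed walk in $\Pi_v$ with edge counts $x^v$. Every edge of $\Pi_v$ occurs in such a mark by (b), and our tour uses every edge of $\Pi_u$. So this walk is a tour of $\Pi_v$, of length at most $\ell$.

\emph{Trips.} The marks in an excursion slot join up into walks between crowded positions, which we call \emph{trips}. Each round visits every view, so the slot is empty at some moment of each round. Hence a trip starting in round $n$ ends in round $n$ or $n+1$.

Fix a common profile $\Pi$, and let $\xi_0,\dots,\xi_{m-1}$ be the trips in $\Pi$ that start in round $0$. By periodicity, their edge counts add up to $x^\Pi$. As in the rare case, $x^\Pi$ is positive on every edge of $\Pi$. So $1\le m\le\ell$. Form a directed multigraph $H$ on the crowded positions of $\Pi$, with one arc from the origin to the destination of each $\xi_k$. The flow equations say that in-degrees equal out-degrees in $H$.

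Moreover, $H$ is connected. Consider an excursion of $W$ from $\alpha$ to $\alpha'$ in $\Pi$. Its last step gives an edge of $\Pi_u$ that determines both $\alpha$ and $\alpha'$: the origin is recorded in the slot or, if the excursion has just one edge, is the start of that edge. Our tour uses this edge of $\Pi_u$, so some trip goes from $\alpha$ to $\alpha'$. The excursions of any one child with profile $\Pi$ link all its crowded positions. Hence so do the trips.

Thus $H$ has an Euler circuit. Renumber the trips so that $z=\xi_0\xi_1\cdots\xi_{m-1}$ is a closed walk in $\Pi$. Its edge counts are $x^\Pi$, so it is a tour of $\Pi$, of length at most $\ell$.

\emph{Workers.} Introduce $2m$ \emph{workers} for $\Pi$, indexed modulo $2m$. Give the copy of $\xi_k$ that starts in round $n$ to worker $n-2k$. Worker $j$ then starts $\xi_0,\xi_1,\xi_2,\dots$ in rounds $j,j+2,j+4,\dots$, with trips indexed modulo $m$. Each of its trips ends before the next begins. So, from the beginning of round $0$, each worker follows a fixed rotation of $z$ once in every $2m$ rounds.

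At the beginning of round $0$, the workers in the middle of a trip correspond bijectively to the nonempty excursion slots of $\beta$, and are at the recorded positions. All other workers are at crowded positions. By the definition of $\mu(\beta)$, we can therefore give the rare children and the workers of all common profiles distinct subtrees below the root of $\mu(\beta)$. One that starts at position $\alpha$ receives a copy of $\mu(\alpha)$.

\emph{The cycle.} By soundness, each of these subtrees has an $(i+1)$-cycle whose word is that of its tour, repeated $r_{i+1}(\ell)$ times. This corresponds to $r_{i+1}(\ell)$ rounds for a rare child, and to $2m\,r_{i+1}(\ell)$ rounds for a worker. Both numbers divide $r_i(\ell)$.

Now go through $r_i(\ell)$ rounds. At each edge, relabel the root of $\mu(\beta)$ as its rule prescribes. If the edge is marked, let the responsible subtree also perform the next step of its cycle, which has the same rule. Together these form an $i$-step. At the end, the root has its original label and every chosen subtree has completed its cycle a whole number of times. No other node was touched. This is the required $i$-cycle. If $u$ has no children, only the root is relabelled and the same argument applies.\qed
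\end{proof}

\begin{proof}[of Lemma~\ref{lem:short}]
Let $\Pi$ be the profile of the root. Add to its equations those saying that inflow equals outflow at each position. By (b), the resulting homogeneous system has a solution in positive integers. It has a bounded number of variables and coefficients in $\{-1,0,1\}$. There are only boundedly many such systems, and linear programming finds a positive integer solution of each one that has any. So our system has a positive integer solution with bounded entries.

By Euler's theorem, this solution is the vector of edge counts of a tour of bounded length $\ell$. The tour uses every edge, and hence an accepting rule. If it starts at $\alpha$, soundness gives an accepting cycle on $\mu(\alpha)$ of length $\ell\,r_0(\ell)$. By (a), $\mu(\alpha)$ is isomorphic to some $T_t$, so it lies in $D$. Deleting the untouched nodes leaves a tree in $D$ with an accepting cycle and at most $(h+1)\,\ell\,r_0(\ell)$ nodes.\qed
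\end{proof}

\subsection{The algorithm}
\begin{proposition}\label{prop:basis}
From a tree system one can compute a finite set $\basis$ of finite trees such that a finite tree is live iff some member of $\basis$ embeds in it.
\end{proposition}
\begin{proof}
Whether a given finite tree is live is decidable, since it has finitely many labellings. Start with $\basis=\emptyset$ and repeat the following. Let $s\ge1$ be least such that all members of $\basis$ have at most $s$ nodes. Look for a live tree in $D(\basis)$ with at most $\max(s+h,\,b(\sys,s))$ nodes. If there is one, add it to $\basis$; otherwise stop. No added tree embeds in a later one, so the procedure stops.

All members of the final $\basis$ are live, and so is every tree in which one of them embeds. We show that $D=D(\basis)$ contains no finite live tree.

First, $D$ is closed under steps. Suppose that $T\in D$ steps to a tree in which some $B\in\basis$ embeds. Keep only the image of $B$ and the rewritten path. This gives a tree $S\preceq T$ with at most $s+h$ nodes which steps to a live tree. So $S$ is live and lies in $D$, and the procedure would not have stopped.

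Now suppose that a finite tree in $D$ is live. An infinite sequence of steps witnessing this stays in $D$. It repeats a labelling with an accepting step in between, so some tree in $D$ has an accepting cycle. Lemma~\ref{lem:short} gives a live tree in $D$ with at most $b(\sys,s)$ nodes. Again the procedure would not have stopped.\qed
\end{proof}

\begin{theorem}\label{thm:td}
There is a computable function $f$ and an algorithm that, given a $1$-safe net $\net$ of treedepth $d$ and an MSO formula $\phi$, decides in time $f(d,|\phi|)\cdot|\net|$ whether all infinite runs of $\net$ satisfy $\phi$. The same holds for all finite runs. For deadlock-free nets it holds for all maximal runs.
\end{theorem}
\begin{proof}
The places touched by a transition form a clique, so there are at most $d$ of them, and the flow graph can be built in time $O(d\,|\net|)$. Delete $P_\phi$ from it and compute a depth-first search forest, which has $h<2^d$ levels. Put a new root above the forest.

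The places outside $P_\phi$ touched by a transition $t$ lie on one path from the root. Attach $t$ to the deepest of them, or to the root if there are none. The \emph{shape} of $t$ consists of $\pre{t}\cap P_\phi$, $\post{t}\cap P_\phi$, the set of depths of its other input places, and the set of depths of its other output places. The shape and the node of attachment determine $\pre{t}$ and $\post{t}$.

Label every node with the set of shapes of the transitions attached to it. In addition, the label of a place says whether it is marked. The label of the root gives the marked subset of $P_\phi$ and a state of $B_{\neg\phi}$. Let $T$ be the tree for $M_0$ and the initial state.

Take as rules all pairs $(a_0\cdots a_j,b_0\cdots b_j)$ with these properties.
\begin{itemize}
\item Some shape listed in $a_j$ is enabled by the tokens recorded in $a_0,\dots,a_j$, and $b_0,\dots,b_j$ record the result of firing it.
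\item The sets of shapes are unchanged.
\item The automaton state changes along a transition of $B_{\neg\phi}$ that reads the subset of $P_\phi$ recorded in $a_0$.
\end{itemize}
A rule is accepting if its new automaton state is final. This tree system depends only on $h$ and $\phi$. As $\net$ is $1$-safe, sequences of steps from $T$ correspond to runs of $\net$ paired with runs of the automaton. So $T$ is live iff some infinite run violates $\phi$.

Compute $\basis$ by Proposition~\ref{prop:basis}, and test whether some $B\in\basis$ embeds in $T$. To do so, compute bottom-up, for each node $v$ of $T$, the set of nodes of $B$ whose subtrees embed in the subtree at $v$. This set depends only on the label of $v$ and on how many children have each possible set, counted up to $|B|$. The test thus takes time linear in $|T|$, with a factor computable from $h$ and $\phi$.

For finite runs, use $A_{\neg\phi}$ and make none of the above rules accepting. Add an accepting rule $(a_0,a_0)$ for each root label $a_0$ whose state can move to a final state on the recorded subset of $P_\phi$. Then $T$ is live iff some finite run violates $\phi$. Finally, in a deadlock-free net the maximal runs are the infinite ones.\qed
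\end{proof}

Let $\mathcal{C}$ be a class of graphs. A \emph{$c$-block net over $\mathcal{C}$} is a $1$-safe net whose places are partitioned into blocks of size at most $c$, such that the graph joining two blocks when a transition touches both belongs to $\mathcal{C}$.

\begin{corollary}\label{cor:dichotomy}
Let $\mathcal{C}$ be closed under subgraphs. If $\mathcal{C}$ has bounded treedepth, then MSO model checking on the infinite runs of $c$-block nets over $\mathcal{C}$ is \Fpt{} with parameters $c$ and $|\phi|$. Otherwise it is \Pspace-hard for some fixed $c$ and $\phi$.
\end{corollary}
\begin{proof}
If the graphs in $\mathcal{C}$ have treedepth at most $d$, the nets have treedepth at most $cd$, and Theorem~\ref{thm:td} applies. Otherwise $\mathcal{C}$ contains all paths, and Proposition~\ref{prop:path} applies.\qed
\end{proof}

\section{Vertex cover and model checking $1$-safe Petri nets}
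We now consider maximal runs. Let $\VC$ be a minimum vertex cover, of size $k$; it can be found in time $2^k|\net|^{O(1)}$. Call $K=\VC\cup P_\phi$ the \emph{core}, and the other places \emph{outer}.

If a transition $t$ touches an outer place $p$, then all its other places are in $\VC$, and $p$ is not both an input and an output. So $t$ is either a \emph{producer} or a \emph{consumer} of $p$. As in \cite{PL11}, its \emph{neighbourhood} is the pair $(\pre{t}\cap\VC,\post{t}\cap\VC)$. Let $\nbs$ be the set of all pairs of subsets of $\VC$, so that $|\nbs|=4^k$. Let $C(p)\subseteq\nbs$ be the set of neighbourhoods of the consumers of $p$.

A token on an outer place is \emph{initial} if it has been there since the start of the run, and \emph{produced} otherwise.

\begin{lemma}\label{lem:few}
At every point of a run there are at most $2^k$ produced tokens on outer places.
\end{lemma}
\begin{proof}
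Otherwise two of them were produced by transitions $t$ and, later, $t'$ with $\pre{t}=\pre{t'}\subseteq\VC$. Just before $t'$ fired, $t$ was enabled and its outer output place was still marked. This contradicts $1$-safety.\qed
\end{proof}

The idea is to forget where an outer token lies, and to record only how it will be consumed. A \emph{mode} is either the symbol $\infty$ or a set $Z\subseteq K$ that contains $\pre{t}$ for no transition $t$. In mode $\infty$, all outer places are \emph{harmless}. In a mode $Z\subseteq K$, an outer place $p$ is harmless if no consumer $t$ of $p$ has $\pre{t}\setminus\{p\}\subseteq Z$. Thus a marking is a deadlock iff its core part is a mode in which all its marked outer places are harmless.

Fix a mode $Z$. A \textbf{ticket} for $p$ is an element of $C(p)$ or, if $p$ is harmless, the symbol $\bot$. Let $J$ be the set of initially marked outer places. A vector $x\in\mathbb{N}^{\nbs}$ is \emph{feasible} if one can choose a ticket for each place of $J$ so that each $\nu\in\nbs$ is chosen exactly $x(\nu)$ times.

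\begin{definition}
The automaton $\mathcal{A}_Z$ over $\nbs\cup\{\#\}$ has states $(X,\tau,q)$. Here $X\subseteq K$, $\tau$ is a multiset of at most $2^k$ elements of $\nbs\cup\{\bot\}$, and $q$ is a state of $B_{\neg\phi}$ if $Z=\infty$ and of $A_{\neg\phi}$ otherwise. The initial state has $X=M_0\cap K$, empty $\tau$, and the initial $q$.

Every edge advances $q$ on the letter $X\cap P_\phi$. It also applies a pair $(I,O)$ with $I\subseteq X$, replacing $X$ by $(X\setminus I)\cup O$. There are four types of edges.
\begin{enumerate}
\item Apply $(\pre{t},\post{t})$ for a transition $t$ touching only core places.
\item Apply the neighbourhood of a producer of an outer place $p$, and add a ticket for $p$ to $\tau$.
\item Apply some $\nu\in\nbs$ that occurs in $\tau$, and remove one copy of it from $\tau$.
\item Apply any $\nu\in\nbs$, leaving $\tau$ unchanged.
\end{enumerate}
An edge of type 4 reads the letter $\nu$, and all other edges read $\#$.

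If $Z\ne\infty$, a state is final when $X=Z$, all elements of $\tau$ are $\bot$, and $q$ can move to a final state on $Z\cap P_\phi$. If $Z=\infty$, a state is final when some infinite path from it has no edge of type 4 and visits final states of $B_{\neg\phi}$ infinitely often.
\end{definition}

\begin{lemma}\label{lem:tickets}
Some maximal run of $\net$ violates $\phi$ iff, for some mode $Z$, the automaton $\mathcal{A}_Z$ accepts a word in which the counts of the letters of $\nbs$ form a feasible vector.
\end{lemma}
\begin{proof}
Take a violating maximal run, and an accepting run of the appropriate automaton on it. Let $Z=\infty$ if the run is infinite, and otherwise let $Z$ be the core part of its last marking. Give each outer token the neighbourhood of the transition that consumes it, or $\bot$ if there is none. This is a ticket for its place. Let $\tau$ hold the tickets of the produced tokens currently present; by Lemma~\ref{lem:few} there is room for them. Every firing is now an edge of $\mathcal{A}_Z$, of type 4 exactly when it consumes an initial outer token. So the counts of the letters are feasible. A finite run ends in a final state. In an infinite run, any state after the last edge of type 4 is final.

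Conversely, take an accepting path with feasible counts. If $Z=\infty$, extend it by the infinite path promised at its last state. Give the initial outer tokens the tickets provided by feasibility. We follow the path in $\net$, keeping $X$ equal to the core part of the marking and $\tau$ equal to the multiset of tickets of the produced tokens.

For an edge of type 1 or 2, fire its transition, and give the new outer token, if any, the chosen ticket. For an edge of type 3 or 4 applying $\nu$, pick a produced or an initial token, respectively, with ticket $\nu$. It exists by the invariant or by feasibility. Fire a consumer of its place with neighbourhood $\nu$. All these transitions are enabled, and $1$-safety ensures that the new core part is $(X\setminus I)\cup O$.

The resulting run violates $\phi$, since the automaton for $\neg\phi$ accepts its projection to $P_\phi$. If $Z=\infty$, it is infinite. Otherwise its last marking has core part $Z$, and all remaining outer tokens have the ticket $\bot$. That marking is a deadlock.\qed
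\end{proof}

\begin{lemma}\label{lem:hall}
Let $J'$ be the set of places in $J$ that are not harmless. A vector $x\in\mathbb{N}^{\nbs}$ is feasible iff, for all $U\subseteq\nbs$,
\[
|\{p\in J' \mid C(p)\subseteq U\}|\;\le\;\sum_{\nu\in U}x(\nu)\;\le\;|\{p\in J\mid C(p)\cap U\neq\emptyset\}|.
\]
\end{lemma}
\begin{proof}
Take $x(\nu)$ copies of each $\nu$, and join $p\in J$ to the copies of the elements of $C(p)$. Feasibility means that some matching covers $J'$ and all the copies. By the Mendelsohn--Dulmage theorem \cite{MD58}, such a matching exists iff one matching covers $J'$ and another covers the copies. The two families of inequalities are Hall's conditions for these two matchings.\qed
\end{proof}

We need two algorithmic results. The first is due to Kopczy\'nski and To \cite{KT10}, \cite[Theorem 4.1]{To10}. For a finite automaton with $n$ states and $e$ letters, the set of letter-count vectors of accepted words is a finite union of sets
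\[
\{v+\lambda_1u_1+\dots+\lambda_ju_j\mid\lambda_1,\dots,\lambda_j\in\mathbb{N}\},\qquad j\le e,
\]
and such a representation can be computed in time $2^{O(e^2\log(en))}$. The second is that feasibility of an integer linear program with $e$ variables can be decided in time $e^{O(e)}$ times a polynomial in its encoding length \cite{Kan87}.

\begin{theorem}\label{thm:vc}
Let $\net$ be a $1$-safe net of vertex cover number $k$, and let $\phi$ be an MSO formula. Given automata $A_{\neg\phi}$ and $B_{\neg\phi}$ with at most $a$ states, where $a\ge2$, one can decide whether all maximal runs of $\net$ satisfy $\phi$ in time
\[
\bigl(a\,2^{|P_\phi|}\bigr)^{2^{O(k)}}\,|\net|^{O(1)}.
\]
For LTL formulas the total time is $2^{2^{O(k)}|\phi|}\,|\net|^{O(1)}$.
\end{theorem}
\begin{proof}
There are at most $2^{k+|P_\phi|}+1$ modes. Each $\mathcal{A}_Z$ has $e=4^k+1$ letters and at most
\[
n=2^{k+|P_\phi|}\,(4^k+2)^{2^k}\,a
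\]
states. It can be built, final states included, in time polynomial in $n$ and $|\net|$. Compute the representation above, in time $n^{2^{O(k)}}$. For each set in the union, substitute $v+\sum_i\lambda_iu_i$ into the inequalities of Lemma~\ref{lem:hall}, ignoring the coordinate $\#$. This gives an integer program with at most $e$ variables and $2^{2^{O(k)}}$ inequalities. By Lemma~\ref{lem:tickets}, $\phi$ is violated iff one of these programs has a solution. The total time is $n^{2^{O(k)}}|\net|^{O(1)}$, which is the stated bound. For LTL, take $a=2^{O(|\phi|)}$.\qed
\end{proof}

By Theorem~\ref{thm:eth}, the dependence on $k$ is optimal under ETH, up to the constant in the top exponent.

\section{Conclusion}
For linear-time properties of infinite runs, tractability of $1$-safe nets extends from vertex cover to treedepth. In the sense of Corollary~\ref{cor:dichotomy} it extends no further. The algorithm is not practical, and Theorem~\ref{thm:growth} shows that its enormous dependence on treedepth is inherent unless $\Ptime=\Np$. For runs ending in a deadlock, treedepth does not give tractability, while the cost of vertex cover is doubly exponential.

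Some questions remain open. We do not know whether model checking on maximal runs is \Fpt{} for vertex integrity, which lies between vertex cover number and treedepth. Reachability at constant treedepth is \Np-hard and in \Pspace, and we have not determined its exact complexity. The question in \cite{PL11} about branching time logics on nets of small vertex cover is not settled by our methods.

\end{document}
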